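\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}
\title{Large deviation asymptotics for busy periods: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be the area under a random walk with negative drift, up to the first time that the walk is non-positive. Starting from a sample path large deviation principle, and allowing dependent increments, Duffy and Meyn obtained the asymptote $\log P(B\ge x)\sim-K\sqrt{x}$ together with the most likely duration and shape of a large excursion. We give a short, self-contained proof with two ingredients:
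\begin{enumerate}
\item One integration by parts writes the cost of any path as an explicit function of its area and duration, plus a non-negative remainder. This yields the constant $K$, the optimal path and its stability, with no calculus of variations.
\item Restarting the walk at its last early visit to $(-\infty,0]$ yields the lower bound, with no estimate of the probability of staying positive.
\end{enumerate}
As originally stated, the theorem lacks a condition on how the walk starts, and we show by example that it can fail. The condition that we supply is automatic for stationary increments and is necessary as well as sufficient. The proof therefore covers every case in which the original statement is true.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be real random variables, possibly dependent, and put $S_0=0$ and $S_k=X_1+\dots+X_k$. The duration and the area of the first busy period are
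\[
\tau:=\inf\{k\ge1:S_k\le0\}\quad\text{and}\quad B:=\sum_{k=1}^{\tau}S_k .
\]
Write $\Lambda$ for the scaled cumulant generating function (sCGF) of the walk, and set
\begin{equation}\label{eq:K}
\lambda^*=\sup\{\theta:\Lambda(\theta)\le0\},\qquad
K=2\sqrt{-\int_0^{\lambda^*}\Lambda(\theta)\,d\theta}\,.
\end{equation}
The main result of Duffy and Meyn \cite[Theorem 2]{DM}, which addresses a question of Kulik and Palmowski \cite{KP}, is that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac1n\log P(B\ge n^2b)=-K\sqrt b\qquad\text{for } b>0,
\end{equation}
and that the walk most likely realizes this event by following a rescaling of
\[
\psi^*(t)=-\Lambda(\lambda^*(1-t))/\lambda^*,\qquad t\in[0,1].
\]
All our references to the statements and proofs of \cite{DM} are to its preprint of December 2011.

The proof in \cite{DM} applies a sample path Large Deviation Principle (LDP) and takes the solution of the resulting variational problem from \cite{DM10}. That solution proceeds through the existence of an optimizer, path surgery to show that it is concave, a Lagrange multiplier, the Euler--Lagrange equation, and a perturbation argument for its final slope. Here these steps are replaced by the identity \eqref{eq:identity}, which holds for every path and every time horizon. Its remainder term also shows that ``most likely'' holds in a strong sense: given a large area, the scaled duration and path converge in probability, exponentially fast.

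One correction is unavoidable. An LDP does not see the first step of the walk, whereas $B=-1$ whenever $X_1=-1$. So the hypotheses of \cite{DM} cannot by themselves imply \eqref{eq:limit}; counterexamples are in Sec.~\ref{sec:counter}. We add Assumption~\ref{ass:start}, which says that time $0$ is not an exponentially worse time to begin a large busy period than the times that follow it. It holds trivially for stationary increments, and it holds in all the examples of \cite{DM}. Proposition~\ref{prop:necessary} shows that it cannot be weakened.

The closest earlier argument is that of Perfilev and Wachtel \cite[Sec.~2.2]{PW}. For i.i.d.\ increments they bound the tail of the area from above by Chebyshev's inequality, using a tilt that falls linearly from $\lambda^*$ to $0$ over the excursion, and then optimize over the duration. Our choice of tilt is theirs, and \eqref{eq:identity} is a pathwise form of their bound, with the remainder kept and independence removed. A linear tilt also appears, as a necessary condition for optimality, in \cite{DM10}. The matching lower bound in \cite{PW} comes from local limit theorems for integer-valued walks conditioned to stay positive, and gives much finer asymptotics than \eqref{eq:limit}. Ours comes from moving the time origin at the price of a factor $n+1$, a device in the spirit of the classical cyclic shift arguments \cite{Spitzer}. Other treatments include \cite{BGM}, for the M/M/1 queue, and \cite{BBRZ}, which treats powers of a walk with i.i.d.\ increments and expresses the rate as the value of a variational problem.

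The proof is in Sec.~\ref{sec:tail}. Examples follow in Sec.~\ref{sec:examples}, and Sec.~\ref{sec:conc} returns to the assumptions.

\section{Functional setup}

We work in the setting of Ganesh and O'Connell \cite{GO}, as does \cite{DM}. Fix $\delta>0$. Let $\Y$ be the set of continuous $\phi:[0,\infty)\to\R$ such that $\phi(t)/(1+t)\to-\delta$ as $t\to\infty$, with the metric given by
\[
\|\phi\|=\sup_{t\ge0}\frac{|\phi(t)|}{1+t}.
\]
Convergence in $\Y$ implies uniform convergence on bounded intervals. The scaled path $Z_n$ is defined by $Z_n(k/n)=S_k/n$ and linear interpolation. The LDP for $\{Z_n\}$ with rate function $I_\infty$ is the statement that, for closed $F$ and open $G$ in $\Y$,
\[
\limsup_{n\to\infty}\frac1n\log P(Z_n\in F)\le-\inf_F I_\infty,\qquad
\liminf_{n\to\infty}\frac1n\log P(Z_n\in G)\ge-\inf_G I_\infty .
\]

We also need the busy period begun at time $k\ge0$:
\[
\tau_k:=\inf\{j>k:S_j\le S_k\},\qquad B_k:=\sum_{j=k+1}^{\tau_k}(S_j-S_k).
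\]
Thus $B_0=B$, and $B_k$ is the same function of $(X_{k+1},X_{k+2},\dots)$ as $B$ is of $(X_1,X_2,\dots)$. All the $\tau_k$ are finite when $Z_n\in\Y$.

\section{Tail asymptotics}\label{sec:tail}

The first two assumptions are those of \cite{DM}.

\begin{assumption}\label{ass:ldp}
The paths $\{Z_n\}$ satisfy the LDP in $\Y$ with
\[
I_\infty(\phi)=\int_0^\infty I(\dot\phi(t))\,dt
\]
if $\phi$ is locally absolutely continuous and $\phi(0)=0$, and $I_\infty(\phi)=\infty$ otherwise. Here $I$, the rate function of $\{S_n/n\}$, is good, strictly convex, and finite at some $x>0$.
\end{assumption}

\begin{assumption}\label{ass:smooth}
The function $I$ is continuously differentiable on an open interval containing $[-\delta,x^*]$, where $x^*$ is the point at which $I(x)/x$ is least over $x>0$.
\end{assumption}

\begin{assumption}\label{ass:start}
The increments are stationary or, more generally, for each $b>0$,
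\[
\max_{0\le k\le n}P(B_k\ge n^2b)\le e^{o(n)}P(B\ge n^2b).
\]
\end{assumption}

Some $\phi\in\Y$ has finite cost, and for it Jensen's inequality gives $I(\phi(t)/t)\le I_\infty(\phi)/t\to0$. Hence $I(-\delta)=0$ by lower semicontinuity, and by strict convexity $I$ has no other zero. Set
\[
\lambda^*:=\frac{I(x^*)}{x^*}\in(0,\infty),\qquad
\Lambda(\theta):=\sup_{x\in\R}\{\theta x-I(x)\},\qquad
D(\theta,x):=I(x)-\theta x+\Lambda(\theta)\ge0 .
\]
As in \cite{DM}, we are identifying the sCGF with the convex conjugate of $I$. This is no extra hypothesis, as we check in Sec.~\ref{sec:conc}. The following lemma collects the convex analysis that we need, and shows that $\lambda^*$ agrees with \eqref{eq:K}.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item $\Lambda$ is continuously differentiable on a neighborhood of $[0,\lambda^*]$, with $\Lambda'(0)=-\delta$, and $\Lambda'$ is strictly increasing on $[0,\lambda^*]$. Also $\Lambda(0)=\Lambda(\lambda^*)=0$, while $\Lambda<0$ on $(0,\lambda^*)$ and $\Lambda>0$ on $(\lambda^*,\infty)$.
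\item For $\theta\in[0,\lambda^*]$ we have $D(\theta,\Lambda'(\theta))=0$. For each $\epsilon>0$ there is $\eta>0$ such that
\begin{equation}\label{eq:gap}
|x-\Lambda'(\theta)|\le\epsilon+D(\theta,x)/\eta\qquad\text{for all }\theta\in[0,\lambda^*],\ x\in\R.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta=0$ and $\theta=\lambda^*$, the convex function $I(x)-\theta x$ has minimum value $0$, attained only at $-\delta$ and $x^*$ respectively. It therefore grows at least linearly in $|x|$. So $\Lambda$ vanishes at these two values of $\theta$, is finite near them, and by convexity is finite between them.

The subgradients of $\Lambda$ at $\theta$ are the maximizers of $\theta x-I(x)$ \cite[Theorem 23.5]{Rock}, and strict convexity allows only one. So $\Lambda$ is differentiable near $[0,\lambda^*]$, hence continuously differentiable, and $D(\theta,\Lambda'(\theta))=0$. In particular $\Lambda'(0)=-\delta<0$ and $\Lambda'(\lambda^*)=x^*>0$, which with convexity gives the signs of $\Lambda$. By Assumption~\ref{ass:smooth}, $I'(\Lambda'(\theta))=\theta$ on $[0,\lambda^*]$, so $\Lambda'$ is strictly increasing there.

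By uniform continuity of $\Lambda'$, choose $\eta$ so that $\Lambda(\theta\pm\eta)\le\Lambda(\theta)\pm\eta\Lambda'(\theta)+\eta\epsilon$ on $[0,\lambda^*]$. Then
\[
0\le D(\theta\pm\eta,x)\le D(\theta,x)\mp\eta\,(x-\Lambda'(\theta))+\eta\epsilon,
\]
which is \eqref{eq:gap}.
\end{proof}

For $T>0$, define a tilt and a path by
\[
\theta_T(t):=\lambda^*\max(1-t/T,0),\qquad \psi_T(t):=\int_0^t\Lambda'(\theta_T(s))\,ds .
\]
Explicitly, $\psi_T(t)=T\psi^*(t/T)$ for $t\le T$ and $\psi_T(t)=-\delta(t-T)$ for $t\ge T$. By Lemma~\ref{lem:convex}, $\psi_T$ is positive on $(0,T)$ and strictly concave on $[0,T]$. From now on fix $b>0$ and put
\[
a:=2\lambda^*\sqrt b/K .
\]
The next proposition solves the variational problem.

\begin{proposition}\label{prop:cost}
\begin{enumerate}
\item For $T>0$ we have $\int_0^T\psi_T\,dt=b\,T^2/a^2$ and $I_\infty(\psi_T)=K\sqrt b\;T/a$.
\item If $\phi\in\Y$ and $\int_0^T\phi\,dt\ge b$ for some $T$, then $I_\infty(\phi)\ge K\sqrt b$.
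\item If $\phi_j\in\Y$, $\int_0^{T_j}\phi_j\,dt\ge b$ and $I_\infty(\phi_j)\to K\sqrt b$, then $T_j\to a$ and $\|\phi_j-\psi_a\|\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ be locally absolutely continuous with $\phi(0)=0$. An integration by parts and a change of variables give, respectively,
\[
\int_0^\infty\theta_T\,\dot\phi\,dt=\frac{\lambda^*}{T}\int_0^T\phi\,dt
\qquad\text{and}\qquad
-\int_0^\infty\Lambda(\theta_T)\,dt=\frac{K^2T}{4\lambda^*}.
\]
Integrating $I(\dot\phi)=\theta_T\dot\phi-\Lambda(\theta_T)+D(\theta_T,\dot\phi)$ and using the definition of $a$, we obtain
\begin{equation}\label{eq:identity}
\boxed{\;I_\infty(\phi)=\frac{K\sqrt b}{2}\left(\frac aT\cdot\frac1b\int_0^T\phi\,dt+\frac Ta\right)+R_T(\phi)\;}
\end{equation}
where $R_T(\phi):=\int_0^\infty D(\theta_T,\dot\phi)\,dt\ge0$.

(i) The area is $-(T/\lambda^*)\int_0^T\Lambda(\theta_T)\,dt=(KT/(2\lambda^*))^2=bT^2/a^2$. The cost follows from \eqref{eq:identity}, since $R_T(\psi_T)=0$.

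(ii) This follows from \eqref{eq:identity} and $a/T+T/a\ge2$.

(iii) By \eqref{eq:identity}, $a/T_j+T_j/a\to2$ and $R_{T_j}(\phi_j)\to0$. The first limit gives $T_j\to a$. Integrating \eqref{eq:gap} over $[0,t]$, with $x=\dot\phi_j$ and $\theta=\theta_{T_j}$, gives
\[
|\phi_j(t)-\psi_{T_j}(t)|\le\epsilon t+R_{T_j}(\phi_j)/\eta\qquad\text{for all }t\ge0 .
\]
As $\epsilon$ is arbitrary, $\|\phi_j-\psi_{T_j}\|\to0$. Finally $\theta_{T_j}\to\theta_a$ uniformly, so that
\[
\|\psi_{T_j}-\psi_a\|\le\sup_t|\Lambda'(\theta_{T_j}(t))-\Lambda'(\theta_a(t))|\to0. \qedhere
\]
\end{proof}

It remains to pass from paths to probabilities.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:ldp}--\ref{ass:start}, for every $b>0$,
\[
\lim_{n\to\infty}\frac1n\log P(B\ge n^2b)=-K\sqrt b .
\]
Moreover, conditionally on $\{B\ge n^2b\}$:
\begin{enumerate}
\item The scaled duration $\tau/n$ converges in probability to $a=2\lambda^*\sqrt b/K$.
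\item The scaled path $Z_n$ converges in probability in $\Y$ to $\psi_a$, which on $[0,a]$ is the strictly concave function
\[
\psi_a(t)=a\psi^*(t/a)=-\frac{2\sqrt b}{K}\,\Lambda\Bigl(\lambda^*-\frac{Kt}{2\sqrt b}\Bigr).
\]
\end{enumerate}
In both cases the conditional probability of a deviation of any fixed size decays exponentially in $n$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} For $\epsilon\ge0$, let $F_\epsilon$ be the set of $\phi\in\Y$ for which some $T$ satisfies
\begin{equation}\label{eq:F}
\int_0^T\phi\,dt\ge b\qquad\text{and}\qquad|T-a|+\|\phi-\psi_a\|\ge\epsilon .
\end{equation}
This set is closed. Indeed, suppose that $(T_j,\phi_j)$ satisfy \eqref{eq:F} and $\phi_j\to\phi$ in $\Y$. There is a constant $c$ with $\phi_j(t)\le c-\delta t/2$ for all $t$ and all large $j$. Then $b\le cT_j-\delta T_j^2/4$, so the $T_j$ are bounded, and any limit point $T$ satisfies \eqref{eq:F} with $\phi$.

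Since $S_\tau\le0$,
\begin{equation}\label{eq:area}
n^2\int_0^{\tau/n}Z_n\,dt=B-\tfrac12S_\tau\ge B .
\end{equation}
Taking $T=\tau/n$ in \eqref{eq:F}, the LDP upper bound gives
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\log P\bigl(B\ge n^2b,\ |\tau/n-a|+\|Z_n-\psi_a\|\ge\epsilon\bigr)\le-\inf_{F_\epsilon}I_\infty .
\end{equation}
By Proposition~\ref{prop:cost}, the infimum is at least $K\sqrt b$ when $\epsilon=0$, and is strictly larger than $K\sqrt b$ when $\epsilon>0$.

\emph{Lower bound.} Fix $T>a$. We claim that there is $r>0$ such that, for all large $n$,
\begin{equation}\label{eq:cover}
\{\|Z_n-\psi_T\|<r\}\subset\bigcup_{k=0}^n\{B_k\ge n^2b\}.
\end{equation}
If not, there are realizations of the walk, one for each $n$ in an infinite set, that lie outside the union and satisfy $\|Z_n-\psi_T\|\to0$. In each of them, let $k$ be the last index in $[0,nT/2]$ with $S_k\le0$; it exists because $S_0=0$.

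As $\psi_T>0$ on $(0,T)$, we have $k/n\to0$ and hence $S_k/n\to0$. For any small $u>0$ and all large $n$, this positivity and the choice of $k$ give
\[
S_j>0\ge S_k\qquad\text{for }k<j\le n(T-u).
\]
On the other hand $S_j<S_k$ at $j=\lceil n(T+u)\rceil$, where $S_j/n\to-\delta u$. Thus $\tau_k/n\to T$, and by locally uniform convergence
\[
\frac{B_k}{n^2}=\frac1n\sum_{j=k+1}^{\tau_k}\Bigl(Z_n(j/n)-\frac{S_k}{n}\Bigr)\longrightarrow\int_0^T\psi_T\,dt>b .
\]
So the realizations eventually lie in the union, and this contradiction proves \eqref{eq:cover}.

By \eqref{eq:cover}, $P(\|Z_n-\psi_T\|<r)\le(n+1)\max_{k\le n}P(B_k\ge n^2b)$. Apply the LDP lower bound to this open ball, whose center has cost $K\sqrt b\;T/a$, and let $T\downarrow a$:
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\max_{0\le k\le n}P(B_k\ge n^2b)\ge-K\sqrt b .
\end{equation}
Assumption~\ref{ass:start}, which is used only here, lets us replace the maximum by $P(B\ge n^2b)$. With the case $\epsilon=0$ of \eqref{eq:upper}, this proves the limit. Dividing the probability in \eqref{eq:upper} for $\epsilon>0$ by $P(B\ge n^2b)$ then proves (i) and (ii), with exponential decay.
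\end{proof}

Since $P(B\ge x)$ is monotone in $x$, the limit can also be written as $x^{-1/2}\log P(B\ge x)\to-K$.

\section{Examples}\label{sec:examples}

\subsection{Stationary and Markovian increments}

If the increments are stationary, then every $B_k$ has the law of $B$ and the inequality in Assumption~\ref{ass:start} is trivial. This includes i.i.d.\ increments and functions of a Markov chain started in equilibrium.

Next let $X_k=f(Y_k)$, where $\{Y_k\}$ is a time-homogeneous Markov chain on a finite set and $P(Y_1=y)\ge p>0$ for every state $y$. Then
\[
P(B_k\ge x)=\sum_yP(Y_{k+1}=y)\,P(B\ge x\mid Y_1=y)\le P(B\ge x)/p,
\]
so Assumption~\ref{ass:start} again holds. This covers the two-state example of \cite{DM} for every law of $Y_0$, as all of its transition probabilities are positive.

\subsection{Gaussian increments}\label{sec:gauss}

For i.i.d.\ $N(-\delta,\sigma^2)$ increments, \cite[Theorem 1]{GO} gives the LDP of Assumption~\ref{ass:ldp}, with $I(x)=(x+\delta)^2/(2\sigma^2)$ and with $I_\infty$ good. Here $\Lambda(\theta)=\sigma^2\theta^2/2-\delta\theta$, and Theorem~\ref{thm:main} recovers the values found in \cite{DM}:
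\[
K=\sqrt{\frac83}\,\frac{\delta^{3/2}}{\sigma^2},\qquad a=\sqrt{6b/\delta},\qquad\psi_a(t)=\delta t(1-t/a)\ \text{ on }[0,a].
\]

\subsection{Walks for which the limit fails}\label{sec:counter}

In the Gaussian walk, replace the first increment by $-1$. This moves $Z_n$ by at most $|X_1+1|/n$ in norm, which exceeds any fixed $\epsilon>0$ with super-exponentially small probability. Such a change preserves an LDP with a good rate function \cite[Theorem 4.2.13]{DZ}. So Assumptions \ref{ass:ldp} and \ref{ass:smooth} still hold, with the same $I$ and $K$. But now $B=-1$ surely, and \eqref{eq:limit} is false.

Requiring $B$ to be unbounded does not help. Toss a fair coin. On heads, run the modified walk just described; on tails, run a walk with i.i.d.\ $N(-\delta,\sigma^2/2)$ increments. The mixture has rate function $\min(I_\infty,2I_\infty)=I_\infty$, so the first two assumptions hold with the same $K$. Only tails can produce a positive area, so Sec.~\ref{sec:gauss} shows that the limit in \eqref{eq:limit} is $-2K\sqrt b$.

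The step of \cite{DM} that these examples affect is the lower bound. The open sets used there contain only paths with $\phi(0)>0$. All such paths have infinite cost, so the LDP gives no lower bound for those sets.

\section{Conclusions and discussion on the assumptions}\label{sec:conc}

The proof of Theorem~\ref{thm:main} uses only the two LDP bounds, the identity \eqref{eq:identity} and the covering \eqref{eq:cover}. Differentiability of $I$ enters only in the strict concavity of the path. We finish with two facts, not used in that proof, which show that nothing has been lost relative to \cite{DM}.

The first is that Assumption~\ref{ass:start} excludes only walks for which the theorem is false.

\begin{proposition}\label{prop:necessary}
Under Assumptions \ref{ass:ldp} and \ref{ass:smooth} alone, for every $b>0$,
\[
\lim_{n\to\infty}\frac1n\log\max_{0\le k\le n}P(B_k\ge n^2b)=-K\sqrt b .
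\]
Consequently, \eqref{eq:limit} holds if and only if Assumption~\ref{ass:start} does.
\end{proposition}

\begin{proof}
The lower bound is \eqref{eq:lower}. For the upper bound, put $\pi_s\phi:=\phi(s+\cdot)-\phi(s)$ for $s\in[0,1]$. We have $\|\pi_s\phi-\pi_s\phi'\|\le4\|\phi-\phi'\|$. Also $s\mapsto\pi_s\phi$ is continuous, because $\phi$ is uniformly continuous on bounded intervals and $\pi_s\phi(t)/(1+t)\to-\delta$ uniformly in $s$. So $\pi$ is jointly continuous, and by compactness of $[0,1]$ the set
\[
F:=\{\phi\in\Y:\pi_s\phi\in F_0\text{ for some }s\in[0,1]\}
\]
is closed. Since $I_\infty(\phi)\ge I_\infty(\pi_s\phi)$, Proposition~\ref{prop:cost} gives $I_\infty\ge K\sqrt b$ on $F$. If $B_k\ge n^2b$ for some $k\le n$, then \eqref{eq:area}, applied to the walk restarted at $k$, gives $\pi_{k/n}Z_n\in F_0$ and hence $Z_n\in F$. The LDP upper bound completes the proof.
\end{proof}

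The second fact is that the conjugate $\Lambda$ of $I$ really is the sCGF on the range that matters. Fix $M>x^*$ and choose $\gamma$ with $\lambda^*<\gamma<I(M)/M$. A path of finite cost in the closed set $\{\max_{[0,1]}\phi\ge M\}$ equals $M$ at some $t\in(0,1]$. By Jensen's inequality it costs at least $tI(M/t)$, and this is at least $I(M)$ because $I(x)/x$ is non-decreasing on $[x^*,\infty)$. The LDP therefore gives $P(S_k\ge Mn)\le e^{-\gamma Mn}$ for all large $k$ and all $n\ge k$. For $0\le\theta<\gamma$ it follows that
\[
E(e^{\theta S_k})\le e^{\theta Mk}+\sum_{n\ge k}e^{\theta M(n+1)-\gamma Mn}=e^{\theta Mk}+O(1).
\]
Varadhan's lemma \cite[Theorem 4.3.1]{DZ} states that
\[
\frac1k\log E(e^{\theta S_k})\to\sup_x\{\theta x-I(x)\}
\]
provided $\limsup_k k^{-1}\log E(e^{p\theta S_k})<\infty$ for some $p>1$. So the sCGF equals $\Lambda$ on $[0,\gamma)$ and, being convex, is positive on $(\lambda^*,\infty)$. The two definitions of $\Lambda$ thus give the same $\lambda^*$, $K$ and $\psi^*$.

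\end{document}
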